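\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Maj}{\mathcal{M}}

\begin{document}
\title[Minimal majority clones on four elements]{Minimal majority clones on four elements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waldhauser's description of the minimal majority clones on a four-element set is proved by an extremal choice and an averaging argument.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{clone} on a set $A$ is a family of finitary functions on $A$ that includes the projections and is closed under composition. We write $[f]$ for the least clone containing $f$, and we call a function \emph{nontrivial} if it is not a projection. A clone is \emph{minimal} if it has nontrivial members and each of them generates it.

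A function \emph{preserves} a relation $\rho\subseteq A^k$ if $\rho$ is closed under its coordinatewise action. The functions preserving $\rho$ form a clone, so
\begin{equation}\label{eq:pres}
\text{every member of $[f]$ preserves each relation preserved by $f$.}
\end{equation}
A function that preserves every subset of $A$ is called \emph{conservative}.

Rosenberg \cite{Ro} sorted the generators of minimal clones on finite sets into five types. One type consists of \emph{majority functions}, the ternary functions with
\[
f(x,x,y)=f(x,y,x)=f(y,x,x)=x .
\]
The minimal clones on two elements are known from Post \cite{Po}, and those on three elements from Cs\'ak\'any \cite{Cs1}, who also treated conservative majority functions on all finite sets \cite{Cs2}. On four elements, the binary case is due to Szczepara \cite{Sz} and the majority case to Waldhauser \cite{W1}. Our subject is the latter result.

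\begin{theorem}[Waldhauser]\label{thm:main}
Let $C$ be a minimal clone on a four-element set $A$, and suppose that $C$ contains a majority function. Then $C$ has a generator $f$ which is conservative or satisfies $\langle A,f\rangle\cong\langle\{1,2,3,4\},M_i\rangle$ for some $i\in\{1,2,3\}$. Here $M_1,M_2,M_3$ are the majority functions that take the value $4$ on all orderings of $\{1,2,4\}$ and of $\{1,3,4\}$, and take the following values for both $e=1$ and $e=4$.
\[
\begin{array}{|c|ccc|ccc|}
\hline
 &(e,2,3)&(2,3,e)&(3,e,2)&(2,e,3)&(e,3,2)&(3,2,e)\\ \hline
M_1&4&4&4&4&4&4\\
M_2&4&2&3&2&4&3\\
M_3&3&3&3&4&4&4\\ \hline
\end{array}
\]
\end{theorem}

The proof in \cite{W1} starts from the three-element classification and works through nine claims, in which partial value tables are tested against compositions chosen for each case. We know of no other proof; the later papers \cite{W2,BW} quote the result.

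We choose instead a majority function that leaves a fixed three-element set as seldom as possible, and compare it with the average of eighteen of its compositions. One inequality then excludes all but three cases, and these give $M_1$, $M_2$ and $M_3$. This proof of Theorem~\ref{thm:main} uses no earlier classification. The two lemmas of Section~\ref{sec:general} are known, and we prove them for completeness. Substituting a function into one of its own variables is also a device of \cite{W1}. The new ingredients are the extremal choice and the averaging in Section~\ref{sec:four}.

\section{Majority functions on finite sets}\label{sec:general}

Let $C$ be a minimal clone on a finite set $A$, and let $\Maj$ be the set of majority functions in $C$, assumed nonempty. Each member of $\Maj$ generates $C$. By \eqref{eq:pres}, all members of $\Maj$ therefore preserve the same relations. We call a subset of $A$ \emph{closed} if they preserve it.

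If $f\in\Maj$ and each of $g_1,g_2,g_3$ is a member of $\Maj$ or a ternary projection, with no projection used twice, then $f(g_1,g_2,g_3)\in\Maj$. Indeed, at a triple in which $a$ is repeated, at least two of the $g_i$ take the value $a$. This shows that all the ternary compositions formed below belong to $\Maj$.

An \emph{ordering} of a three-element set is a triple listing its elements. The six orderings fall into two \emph{cyclic classes} under the shift $(x,y,z)\mapsto(y,z,x)$. We say that $f$ \emph{omits $u$ on $E$} if $f(a,b,c)\neq u$ whenever $a,b,c$ are distinct elements of $E$. The following observation appears in \cite[Lemma~2.1]{W1}.

\begin{lemma}\label{lem:omit}
Let $E$ be a closed set with at least three elements, and let $u\in E$. If one member of $\Maj$ omits $u$ on $E$, then all members do.
\end{lemma}

\begin{proof}
It suffices to show that $f\in\Maj$ omits $u$ on $E$ if and only if it preserves the equivalence relation $\theta$ on $E$ with blocks $\{u\}$ and $E\setminus\{u\}$. If $f$ omits $u$, then on $E$ it takes the value $u$ exactly when at least two arguments equal $u$, so it preserves $\theta$. Conversely, suppose that $f$ preserves $\theta$. Of three distinct elements $a,b,c\in E$, two differ from $u$, say $a$ and $b$. Then $f(a,b,c)\mathrel{\theta}f(a,a,c)=a$, so $f(a,b,c)\neq u$.
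\end{proof}

The next lemma is a consequence of Cs\'ak\'any's classification \cite{Cs1}. The direct proof below uses two constructions from \cite[Theorems~2.2 and~2.4]{W1}.

\begin{lemma}\label{lem:types}
Every closed three-element set $E$ is of one of the following types.
\begin{enumerate}
\item[(I)] There is $u\in E$ such that each $f\in\Maj$ equals $u$ on all orderings of $E$.
\item[(II)] Each $f\in\Maj$ agrees with a projection on the orderings of $E$.
\item[(III)] There are distinct $u,v\in E$ such that each $f\in\Maj$ equals $u$ on three orderings of $E$ and $v$ on the other three.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f\in\Maj$. The map $(x,y,z)\mapsto\bigl(f(x,y,z),f(y,z,x),f(z,x,y)\bigr)$ of the finite set $A^3$ has an idempotent power $\Phi$. Since the map commutes with the shift,
\[
\Phi(x,y,z)=\bigl(g(x,y,z),g(y,z,x),g(z,x,y)\bigr)\quad\text{for some }g\in\Maj .
\]

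Suppose that $\Phi$ fixes an ordering of $E$. Then $g$ agrees with the first projection on one cyclic class. For every ordering $(x,y,z)$ of $E$, this class contains $(x,y,z)$ or $(x,z,y)$. Hence the function $g\bigl(g(x,y,z),g(x,z,y),x\bigr)$ equals $x$ on all six orderings. It therefore preserves the graph of every permutation of $E$, and so do all members of $\Maj$. This gives (II).

Otherwise $\Phi$ sends each ordering of $E$ to a fixed point of $\Phi$ with a repeated entry. Such a fixed point is a constant triple, because $g$ is a majority function. So $g$ is constant on each of the two cyclic classes, with values $u$ and $v$, say. By Lemma~\ref{lem:omit}, all members of $\Maj$ take only values in $\{u,v\}$ on the orderings of $E$. If $u=v$, we have (I). If $u\neq v$, the transposition $(u\;v)$ of $E$ interchanges the two classes. Its graph is thus preserved by $g$, hence by all members of $\Maj$, and (III) follows.
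\end{proof}

\section{The four-element case}\label{sec:four}

Let $C$ be as in Theorem~\ref{thm:main}, with $A=\{1,2,3,4\}$. If some member of $\Maj$ is conservative, there is nothing to prove. Sets with at most two elements are closed, so we may assume that $B=\{1,2,3\}$ is not closed. In the first part of this section we determine the types of the other three-element sets. In the second we find one of the $M_i$ in $C$, and in the third we check the converse.

\subsection*{3.1}
Let $T$ be the set of orderings of $B$. An \emph{exit} of $f\in\Maj$ is a triple $t\in T$ with $f(t)=4$. Since $B$ is not closed, \emph{every member of $\Maj$ has an exit}. Call $f\in\Maj$ \emph{lean} if no member of $\Maj$ has fewer exits.

The \emph{variants} of $f$ are the six functions, not necessarily distinct, obtained by permuting its variables. Variants of a lean function are lean, and each $t\in T$ is an exit of some variant of $f$.

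For $f,h\in\Maj$, the function $g(x,y,z)=h(f(x,y,z),y,z)$ has the following value at $t=(a,b,c)\in T$:
\begin{equation}\label{eq:sub}
g(t)=
\begin{cases}
f(t)&\text{if } f(t)\in\{b,c\},\\
h(t)&\text{if } f(t)=a,\\
h(4,b,c)&\text{if } f(t)=4.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:lean}
\textup{(i)} If $(a,b,c)$ is an exit of a lean function $f$, then
\[
f(4,b,c)=f(a,4,c)=f(a,b,4)=4 .
\]
\textup{(ii)} Every three-element set containing $4$ is closed.
\end{lemma}

\begin{proof}
Let $f$ be lean, and let $g\in\Maj$ agree with $f$ at each $t\in T$ with $f(t)\in B$. Then all exits of $g$ are exits of $f$, so by leanness the two functions have the same exits. We apply this twice.

(i) By \eqref{eq:sub} we may take $g=f(f(x,y,z),y,z)$. Thus $4=g(a,b,c)=f(4,b,c)$. The other two variables are treated in the same way.

(ii) Suppose that $B=\{a,b,c\}$ and that $\{4,b,c\}$ is not closed. Passing to variants, we find $h\in\Maj$ with $h(4,b,c)=a$, and a lean $f$ with exit $(a,b,c)$. Put
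\[
g(x,y,z)=f\bigl(h(w,y,z),\,w,\,x\bigr),\qquad\text{where } w=f(x,y,z).
\]
If $w=x$, the last two arguments of the outer $f$ equal $w$. If $w\in\{y,z\}$, the first two do. So $g$ agrees with $f$ at each $t\in T$ with $f(t)\in B$. But $g(a,b,c)=f(a,4,a)=a$, a contradiction.
\end{proof}

There are eighteen triples with distinct entries that contain $4$. For $f\in\Maj$ and $u\in A$, let $N_u(f)$ be the number of these at which $f$ equals $u$. Let $n_u(f)$ be the number of triples in $T$ at which $f$ equals $u$.

\begin{lemma}\label{lem:mean}
Let $f\in\Maj$ and $u\in B$. Consider the list of eighteen functions
\[
h(f(x,y,z),y,z),\qquad h(x,f(x,y,z),z),\qquad h(x,y,f(x,y,z)),
\]
where $h$ runs through the six variants of $f$. The mean of $n_u$ over this list is
\begin{equation}\label{eq:mean}
n_u(f)+\frac{n_4(f)}{18}\bigl(N_u(f)-n_u(f)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\in T$. The value of a listed function at $t$ is obtained by overwriting one entry of $t$ with $f(t)$, permuting the entries, and applying $f$.

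Suppose that $f(t)\in B$, so that $f(t)$ is an entry of $t$. Overwriting either of the other two entries creates a repetition, so twelve of the functions take the value $f(t)$. Overwriting the entry $f(t)$ itself changes nothing, so the remaining six take the six values of $f$ on $T$. Of these, $n_u(f)$ equal $u$.

Suppose that $f(t)=4$. Then overwriting and permuting produces each triple with distinct entries that contains $4$ exactly once. So $N_u(f)$ of the functions take the value $u$.

Summing over $t$, we find that the total of $n_u$ over the list is
\[
12\,n_u(f)+\bigl(6-n_4(f)\bigr)n_u(f)+n_4(f)N_u(f),
\]
which is $18$ times \eqref{eq:mean}.
\end{proof}

\begin{lemma}\label{lem:shape}
After renaming $1,2,3$ if necessary, every member of $\Maj$ equals $4$ on all orderings of $\{1,2,4\}$ and of $\{1,3,4\}$, and one of the following holds for $D=\{2,3,4\}$.
\begin{enumerate}
\item[(a)] $D$ has type \textup{I}, and all members of $\Maj$ omit $1$, $2$ and $3$ on $A$.
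\item[(b)] $D$ has type \textup{II}, and all members of $\Maj$ omit $1$ on $A$.
\item[(c)] $D$ has type \textup{III}, and all members of $\Maj$ omit $1$ and $2$ on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=n_1+n_2+n_3=6-n_4$ and $N=N_1+N_2+N_3$, and let $f$ be lean. Then $f$ maximizes $n$ on $\Maj$, so the mean of $n$ over the list in Lemma~\ref{lem:mean} is at most $n(f)$. Adding \eqref{eq:mean} over $u\in B$ and using $n_4(f)\geq1$, we obtain
\begin{equation}\label{eq:five}
N(f)\leq n(f)\leq5 .
\end{equation}

Each of the three sets $\{1,2,4\}$, $\{1,3,4\}$, $\{2,3,4\}$ is closed by Lemma~\ref{lem:lean}, and so has a type. Its orderings contribute to $N(f)$ as follows:
\begin{itemize}
\item $0$, if it has type I with value $4$;
\item $3$, if it has type III and $4$ is one of the two values;
\item $4$, if it has type II;
\item $6$, in all other cases.
\end{itemize}
By \eqref{eq:five}, two of the sets contribute $0$ and the third contributes $0$, $3$ or $4$. Rename $1,2,3$ so that the third set is $D$ and, if it has type III, its values are $3$ and $4$. This gives the assertion about $\{1,2,4\}$ and $\{1,3,4\}$.

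Now let $u$ be one of the elements claimed to be omitted. By what we have just shown, $N_u$ vanishes on all of $\Maj$. Choose $g\in\Maj$ with $n_u(g)$ least. If $n_u(g)>0$, then \eqref{eq:mean}, applied to $g$, gives a mean smaller than $n_u(g)$, which is impossible. So $n_u(g)=N_u(g)=0$; that is, $g$ omits $u$ on $A$. By Lemma~\ref{lem:omit}, every member of $\Maj$ does.
\end{proof}

\subsection*{3.2}
For $t\in T$, let $t'$ be the ordering of $D$ obtained by replacing $1$ with $4$. Lemma~\ref{lem:lean}(i) shows that for every lean $f$,
\begin{equation}\label{eq:prime}
f(t)=4\quad\Longrightarrow\quad f(t')=4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $C$ is minimal, it suffices to find one of $M_1,M_2,M_3$ in $\Maj$. We follow the three cases of Lemma~\ref{lem:shape}. The values on the orderings of $\{1,2,4\}$ and $\{1,3,4\}$ are already the required ones.

\smallskip
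\noindent\textbf{Case (a).} Every member of $\Maj$ equals $M_1$.

\smallskip
\noindent\textbf{Case (b).} Passing to a variant, choose a lean $f$ that agrees with the first projection on the orderings of $D$. By \eqref{eq:prime}, every exit of $f$ begins with $1$.

We claim that $f$ also agrees with the first projection at each $s\in T$ that does not begin with $1$. Choose a variant $h$ of $f$ with exit $s$. Then $h(s')=4$ by \eqref{eq:prime}, so $h$ agrees with the second or the third projection on the orderings of $D$. Put $g=h(f(x,y,z),y,z)$, and let $t=(a,b,c)$ be an exit of $g$. The first line of \eqref{eq:sub} cannot apply to $t$. Neither can the third, since it would give $a=1$ and $g(t)=h(4,b,c)\in\{b,c\}$. Thus $f(t)=a$, and $t$ is an exit of $h$. As $h$ is lean, $g$ and $h$ must have the same exits. We may therefore take $t=s$, which proves the claim.

Now put
\[
d(x,y,z)=f\bigl(f(x,y,z),f(x,z,y),x\bigr).
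\]
On the orderings of $D$, and on the triples of $T$ that do not begin with $1$, all three arguments equal $x$, so $d=x$. At least one of $(1,2,3)$ and $(1,3,2)$ is an exit of $f$, and $f$ omits $1$. So at these two triples $d$ equals $f(4,v,1)$ or $f(v,4,1)$, with $v\in\{2,3,4\}$. All such values are $4$. Hence $d=M_2$.

\smallskip
\noindent\textbf{Case (c).} Let $f$ be lean, and put
\[
g(x,y,z)=f\bigl(f(x,y,z),f(y,z,x),f(z,x,y)\bigr).
\]
At a triple with distinct entries, the three arguments lie in $\{3,4\}$, and $g$ returns the value occurring at least twice among them. So $g$ is constant on each cyclic class, and it inherits \eqref{eq:prime} from $f$.

The function $g$ has an exit. Replacing $g$ by $g(y,x,z)$ if necessary, we may assume that $g=4$ on the class of $(2,1,3)$. By \eqref{eq:prime}, $g=4$ on the class of $(2,4,3)$. Since $D$ has type III, $g=3$ on the class of $(4,2,3)$. By \eqref{eq:prime} again, $g(1,2,3)\neq4$, so $g=3$ on the class of $(1,2,3)$. Hence $g=M_3$.
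\end{proof}

\subsection*{3.3}
For completeness we add the converse, also due to Waldhauser \cite[Theorem~3.14]{W1}. Only here do we rely on a quoted result: by Cs\'ak\'any \cite{Cs1}, the restrictions of $M_1$, $M_2$ and $M_3$ to $D$ generate minimal clones on $D$.

\begin{theorem}
The clones $[M_1]$, $[M_2]$ and $[M_3]$ are minimal.
\end{theorem}

\begin{proof}
Define $r,s\colon A\to D$ by $r(1)=4$ and $s(1)=2$, and by $r(a)=a$ and $s(a)=4$ for $a\in D$. Both maps are homomorphisms from $\langle A,M_i\rangle$ to its subalgebra $D$. For $r$ this is read off the definition of $M_i$, and for $s$ it holds because $M_i$ omits $1$. Together, $r$ and $s$ separate the points of $A$, so each member of $[M_i]$ is determined by its restriction to $D$. Restriction is therefore an isomorphism from $[M_i]$ onto the minimal clone $[M_i|_D]$.
\end{proof}

\begin{remark}
The isomorphism in the last proof is noted in \cite{W2,BW}. By the three-element classification, it shows that the three clones contain $1$, $3$ and $8$ majority functions, respectively. The inequality $N(f)\leq n(f)$ in \eqref{eq:five} is an equality for all three clones, with common values $0$, $4$ and $3$.
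\end{remark}

\end{document}
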